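# Reducible surgeries and alternating projections on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the cabling conjecture for knots of Turaev genus one and, more generally, for toroidally alternating knots. These include all almost alternating knots. We also prove it for algebraically alternating knots. The results follow from a criterion on closed surfaces. If every closed essential surface in the exterior of a non-torus knot is meridionally compressible, then surgery along any non-meridional boundary slope is Haken.

## 1. Introduction

One would like to predict, from a diagram of a knot, which manifolds can result from Dehn surgery on it. Burton and Kalfagianni [BK] used pairs of essential spanning surfaces to bound the meridian length of an adequate knot in terms of its Turaev genus. They deduced that surgeries with large denominator are hyperbolic. Their estimate does not exclude any integral slope, and only integral slopes can give reducible manifolds [GL]. In this paper we rule out reducible surgeries on all hyperbolic knots of Turaev genus one, adequate or not, and on some larger classes.

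Let $K$ be a non-trivial knot in $S^3$, with exterior $M$ and meridian $\mu$. We write $M(\sigma)$ for the filling along a slope $\sigma$, and $\Delta(\sigma,\sigma')$ for the intersection number of two slopes. A closed 3-manifold is *Haken* if it is irreducible and contains a two-sided incompressible surface of positive genus.

A closed connected surface $S\subset M$ of positive genus is *essential* if it is incompressible and not parallel to $\partial M$. It is *meridionally compressible* if there is a disk $D\subset S^3$ with $D\cap S=\partial D$ that meets $K$ transversely in one point.

**Theorem 1.1.** *Let $K$ be a non-trivial knot such that every closed essential surface in $M$ is meridionally compressible, and let $\sigma\neq\mu$ be a boundary slope. Then $M(\sigma)$ is Haken, unless $K$ is the $(p,q)$-torus knot and $\sigma=pq$.*

*In particular, if $K$ is not a torus knot, then no surgery on $K$ is reducible.*

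The cabling conjecture of González-Acuña and Short [GS] asserts that a reducible surgery on a non-trivial knot is always a *cabling surgery*. This means that the knot is a cable knot or a torus knot, and the slope is that of the cabling annulus. The conjecture is known for:

- torus knots [Mo] and satellite knots [Sc];
- alternating knots [MT] and arborescent knots [Wu2];
- strongly invertible knots [EM] and symmetric knots [HS];
- knots of bridge number at most five [Ho, Gro];
- knots with a bridge sphere of distance at least three (see [BCJTT] and [Gro]).

It is also known when the surgery is a connected sum of lens spaces [Gre]. By the first item, only hyperbolic knots need to be considered.

### 1.1. Knots with alternating projections on tori

Menasco and Thistlethwaite [MT] settled the alternating case in 1992. Theorem 1.1 recovers their result, and extends it from projections on the sphere to projections on a Heegaard torus. The terms below are defined in Section 3.

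**Theorem 1.2.** *Let $K$ be a hyperbolic knot that is toroidally alternating or algebraically alternating. Then every surgery on $K$ is irreducible, and surgery along every non-meridional boundary slope is Haken.*

**Corollary 1.3.** *The cabling conjecture holds for toroidally alternating knots and for algebraically alternating knots. In particular, it holds for all knots of Turaev genus one and for all almost alternating knots.*

No condition is placed on the twist number, bridge number or symmetry of the knot. As far as we know these cases are new. They are not among those listed in the survey [Oz2].

### 1.2. Non-Haken surgeries

Theorem 1.2 also restricts the irreducible exceptional surgeries.

**Corollary 1.4.** *Let $K$ be as in Theorem 1.2 and let $\sigma\neq\mu$. If $M(\sigma)$ is not Haken, for instance if it has finite fundamental group, then $\sigma$ is not a boundary slope.*

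### 1.3. Arbitrary knots

The following theorem holds for every knot, and Theorem 1.1 is deduced from it.

**Theorem 1.5.** *Let $K$ be a non-trivial knot and let $\sigma\ne\mu$ be a boundary slope. Suppose that $\sigma$-surgery is not a cabling surgery and that $M(\sigma)$ is not Haken. Then the following hold.*

1. *Every closed essential surface in $M$ compresses in $M(\sigma)$.*
2. *There is a closed essential surface $S\subset M$ such that every annulus joining $S$ to $\partial M$ has slope $\sigma$. In particular, $S$ is not meridionally compressible.*

This falls short of the full conjecture. We do not exclude the surface in (2) in general, and we do not settle the case of adequate knots of Turaev genus two or more.

The proof is short because it rests on three deep theorems, due to Culler, Gordon, Luecke and Shalen [CGLS], to Scharlemann [Sc], and to Greene [Gre]. It is well known that the first and third together give the conjecture for knots with no closed essential surface. The behaviour under filling of a surface joined to $\partial M$ by an annulus was studied in [Me], [CGLS, §2.4], [Wu1] and [IO], and twisting along such an annulus is a standard device.

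A meridional compression alone is known to keep a surface incompressible under non-integral surgeries, which leaves exactly the slopes relevant to the conjecture. What we add is the following observation. For the particular surface that [CGLS] associates to a boundary slope, a meridional compression forces incompressibility at that boundary slope itself.

### 1.4. Organization

In Section 2 we state the results on Dehn filling that we use. In Section 3 we recall the classes of knots above and what is known about their closed surfaces. In Section 4 we prove Theorem 1.5 and deduce the other statements.

## 2. Dehn filling tools

A *boundary slope* is the slope of a properly embedded, orientable, incompressible surface in $M$ that has non-empty boundary and is not boundary parallel.

If $M(\sigma)$ is reducible, then $\sigma\neq\mu$ and $\sigma$ is a boundary slope. To see this, choose an essential sphere that meets the core of the filling solid torus minimally. It meets the core because $M$ is irreducible. By minimality, its intersection with $M$ is incompressible and not boundary parallel.

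**Theorem 2.1** ([CGLS, Theorem 2.0.3]). *Let $M$ be the exterior of a non-trivial knot and let $\sigma$ be a boundary slope. Then one of the following holds.*

- (i) *$M(\sigma)$ is Haken.*
- (ii) *$M(\sigma)$ is a connected sum of two lens spaces.*
- (iii) *$M$ contains a closed incompressible surface that remains incompressible in $M(\sigma')$ whenever $\Delta(\sigma,\sigma')>1$.*
- (iv) *$M$ fibers over the circle, and the fiber is a planar surface with boundary slope $\sigma$.*

A knot in a 3-manifold $N$ is *cabled* if it lies on the boundary of a solid torus in $N$ and winds at least twice around that solid torus. We need the following part of Scharlemann's theorem.

**Theorem 2.2** ([Sc, Theorem 6.1]). *Let $N$ be a compact orientable 3-manifold with compressible boundary. Let $K\subset N$ be a knot whose exterior is irreducible and $\partial$-irreducible. If a surgery on $K$ is reducible, then $K$ is cabled in $N$ and the slope is that of the cabling annulus.*

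**Theorem 2.3** ([Gre]). *If surgery on a knot in $S^3$ is a connected sum of two or more lens spaces, then the knot is a torus knot or a cable of a torus knot, and the surgery is the cabling surgery.*

## 3. Knots with meridionally compressible surfaces

### 3.1. Toroidally alternating knots

Following Adams [Ad], a knot is *toroidally alternating* if it has an alternating projection on a Heegaard torus of $S^3$ whose complementary regions are disks.

A non-alternating knot is *almost alternating* if it has a diagram that becomes alternating after one crossing change [A+]. Alternating and almost alternating knots are toroidally alternating [Ad].

### 3.2. Turaev surfaces

Let $D$ be a knot diagram with $c$ crossings, and let $v_A$ and $v_B$ be the numbers of circles in its all-$A$ and all-$B$ resolutions. The Turaev surface $F(D)$ has genus $(2+c-v_A-v_B)/2$. The *Turaev genus* of a knot is the least such genus over all its diagrams.

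By [DFKLS], $F(D)$ is a Heegaard surface of $S^3$, the knot projects onto it in an alternating fashion, and the regions of this projection are disks. Hence a knot of Turaev genus one is toroidally alternating.

### 3.3. Closed surfaces

Ozawa [Oz1] defines a class of *algebraically alternating* knots that contains both the alternating and the algebraic knots. Roughly, these have a diagram that becomes alternating when each algebraic tangle is replaced by a rational tangle whose slope has the same sign. We use this class only through the next theorem.

The theorem extends Menasco's meridian lemma for alternating knots [Me]. It is due to Adams et al. [A+] for almost alternating knots, to Adams [Ad] for toroidally alternating knots, and to Ozawa [Oz1] for algebraically alternating knots. We need it only for hyperbolic knots.

**Theorem 3.1.** *Let $K\subset S^3$ be a hyperbolic knot that is toroidally alternating or algebraically alternating. Then every closed essential surface in its exterior is meridionally compressible.*

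## 4. Closed surfaces under filling

Let $S\subset M$ be a closed essential surface. It divides $S^3$ into two compact manifolds $X$ and $N$, where $K\subset N$. Set $N_0=N\cap M$, so that
$$\partial X=S,\qquad \partial N_0=S\sqcup\partial M .$$
The manifold $M$ is irreducible, and both $S$ and $\partial M$ are incompressible in $M$. Therefore $X$ and $N_0$ are irreducible and $\partial$-irreducible.

For any slope $\sigma$, let $N_0(\sigma)$ be the result of filling $N_0$ along $\partial M$. Then
$$M(\sigma)=X\cup_S N_0(\sigma).$$
Since $X$ is $\partial$-irreducible, $S$ is incompressible in $M(\sigma)$ if and only if it is incompressible in $N_0(\sigma)$.

**Lemma 4.1.** *Suppose that $S$ is incompressible in $M(\sigma)$. Then either $M(\sigma)$ is Haken or $\sigma$-surgery is a cabling surgery.*

*Proof.* If $M(\sigma)$ is irreducible then it is Haken, because it contains $S$. Suppose that it is reducible.

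A union of two irreducible manifolds along an incompressible surface is irreducible. Since $X$ is irreducible, $N_0(\sigma)$ must be reducible.

The surface $S$ compresses in $S^3$ but not in $X$, so it compresses in $N$. Thus $N$ has compressible boundary, and the exterior $N_0$ of $K$ in $N$ is irreducible and $\partial$-irreducible. By Theorem 2.2, $K$ is cabled in $N$ and $\sigma$ is the slope of the cabling annulus.

The solid torus on which $K$ lies is contained in $N\subset S^3$. So $K$ is a cable knot or a torus knot in $S^3$, and $\sigma$ is the cabling slope. $\square$

An *annulus of slope $\alpha$ joining $S$ to $\partial M$* is an annulus properly embedded in $N_0$, with one boundary curve on $S$ and the other a curve of slope $\alpha$ on $\partial M$. A meridional compressing disk for $S$ gives such an annulus with $\alpha=\mu$.

**Lemma 4.2.** *Suppose that $S$ is incompressible in $M(\sigma')$ for every slope $\sigma'$ with $\Delta(\sigma,\sigma')>1$. If an annulus of slope $\alpha\neq\sigma$ joins $S$ to $\partial M$, then $S$ is incompressible in $M(\sigma)$.*

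*Proof.* Let $A$ be the annulus. Identify a product neighborhood of $A$ in $N_0$ with $(\mathbb R/\mathbb Z)\times[0,1]\times[0,1]$, where the first two factors parametrize $A$. Define $h\colon N_0\to N_0$ by
$$h(\theta,s,t)=(\theta+t,\,s,\,t)$$
on this neighborhood, and by the identity elsewhere.

Then $h$ is a homeomorphism that preserves both $S$ and $\partial M$. On $\partial M$ it is a Dehn twist about $\alpha$.

Orient $\alpha$ and $\sigma$, and put $\sigma'=h^2(\sigma)$. In $H_1(\partial M)$ we have
$$\sigma'=\sigma\pm2\,\Delta(\alpha,\sigma)\,\alpha .$$
Since $\alpha\neq\sigma$, it follows that
$$\Delta(\sigma,\sigma')=2\,\Delta(\alpha,\sigma)^2\ \geq\ 2 .$$
By hypothesis, $S$ is incompressible in $N_0(\sigma')$.

The map $h^2$ extends over the filling solid tori to a homeomorphism $N_0(\sigma)\to N_0(\sigma')$ that takes $S$ to $S$. Hence $S$ is incompressible in $N_0(\sigma)$, and so in $M(\sigma)$. $\square$

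We now prove the results stated in the introduction.

*Proof of Theorem 1.5.* Part (1) is immediate from Lemma 4.1.

For part (2), apply Theorem 2.1 to $\sigma$.

- Case (i) is excluded by hypothesis.
- In case (ii), Theorem 2.3 shows that the surgery is a cabling surgery, which is also excluded.
- In case (iv), a connected fiber is a Seifert surface for $K$. Being planar with one boundary component, it is a disk. This contradicts the non-triviality of $K$.

So case (iii) holds. Let $S$ be a component of the surface it provides. A boundary parallel torus compresses in every filling, so $S$ is essential.

Suppose that an annulus of slope $\alpha\neq\sigma$ joins $S$ to $\partial M$. By Lemma 4.2, $S$ is incompressible in $M(\sigma)$, which contradicts part (1). Thus every such annulus has slope $\sigma$. Since $\sigma\neq\mu$, the surface $S$ is not meridionally compressible. $\square$

*Proof of Theorem 1.1.* Suppose that $M(\sigma)$ is not Haken. By the hypothesis on $K$, conclusion (2) of Theorem 1.5 cannot hold. So $\sigma$-surgery is a cabling surgery. That is, $K$ lies on the boundary of a solid torus $V\subset S^3$, it winds $p\geq2$ times around $V$, and $\sigma$ is the cabling slope.

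Suppose that $V$ is knotted. Enlarge $V$ slightly so that $K$ lies in its interior. Then $\partial V$ is an essential torus in $M$, so by hypothesis it has a meridional compressing disk $D\subset V$.

The curve $\partial D$ is essential on $\partial V$, since otherwise some sphere would meet $K$ exactly once. So $D$ is a meridian disk of $V$, and it meets $K$ algebraically $\pm p$ times. This is a contradiction, because $p\geq 2$.

Therefore $V$ is unknotted, $K$ is a $(p,q)$-torus knot, and $\sigma=pq$. The last assertion of the theorem follows, because a reducing slope is a non-meridional boundary slope and a Haken manifold is irreducible. $\square$

*Proof of Theorem 1.2 and Corollaries 1.3 and 1.4.* Theorem 1.2 follows from Theorems 3.1 and 1.1, since a hyperbolic knot is not a torus knot. Corollary 1.4 is the contrapositive of its second assertion.

For Corollary 1.3, recall that a non-trivial knot is hyperbolic, a torus knot or a satellite. The first case is covered by Theorem 1.2, and the other two by [Mo] and [Sc]. By Sections 3.1 and 3.2, almost alternating knots and knots of Turaev genus one are toroidally alternating. $\square$
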